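\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\parindent 0cm
\parskip 0.15cm

\title{Short proofs of $D$-optimality for dose response curves\\ with common parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The treatment groups of a dose-finding trial often share the placebo effect. Feller, Schorning, Dette, Bermann and Bornkamp showed how minimally supported $D$-optimal designs for the separate groups then combine into a $D$-optimal design for the whole trial: all active doses are kept, and placebo is given only in the group with the smallest variance.\\
This note derives their theorem, for any number of groups, from two inequalities in the Loewner ordering. No information matrix has to be factorized or inverted. For two Emax curves with common location and scale we also give short proofs of their results on minimally supported designs, and we sharpen their conditions for optimality among all designs to necessary and sufficient ones. These conditions are evaluated for a study with monthly and weekly dosing.
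\end{abstract}

\section{Introduction}\label{sec1}

A Phase II trial may have to select an administration frequency as well as a dose. Each frequency has its own dose response curve, but the curves usually agree at placebo, and sometimes also in their maximal effect. Patients in one group then carry information about the other groups, so the groups should be planned together.

Optimal design theory for this situation was initiated by \citet{feller2017}. Their main general result, Theorem 4.3 in the numbering of the arXiv version, treats a common location parameter and builds a locally $D$-optimal design for $M$ groups from optimal designs for the single curves. Their proof is written out for $M=2$. It factorizes the joint information matrix, inverts a block triangular factor, and uses a second, permuted factorization to write the variance function of the second group as a difference of two terms. \citet{schorning2017} obtained a Bayesian counterpart, which asserts optimality only among minimally supported designs. The related question of removing the origin from a $D$-optimal design arises when models with and without intercept are compared [see \citet{li2005} or \citet{idais2019}]. We know of no other proof of optimality in the class of all designs.

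The purpose of this note is to show that the matrix calculations can be dropped. Two ingredients are taken over from \citet{feller2017}. One is the plan of applying the equivalence theorem of \citet{kw1960} first to the single models and then to the joint model. The other is the observation, used for their Lemma 3.2, that placebo is most informative in the group with the smallest variance. The difference is that we state the equivalence theorem as an inequality between information matrices. In this form it is preserved when parameters or observations are added, and so it passes directly from each group to the whole trial.

Section \ref{sec2} fixes the notation, and Section \ref{sec3} states the form of the equivalence theorem that we need. The main theorem is in Section \ref{sec41}. Section \ref{sec42} turns to the Emax model with common location and scale, covering Theorems 4.6 and 4.9 of \citet{feller2017}. There the convexity of one quadratic replaces their analysis of the roots of quartic polynomials. Section \ref{sec5} returns to their clinical example. All proofs, including one of the equivalence theorem, are collected in Section \ref{sec6}, and none of them relies on a cited result.

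\section{Regression models with common parameters}\label{sec2}

Suppose that there are $M$ groups and that all observations are independent. An observation in group $i$ at the dose $d\in\mathcal X_i=[0,d^{(i)}_{\max}]$ is normally distributed with mean $f(d,\theta_1,\theta_2^{(i)})$ and variance $\sigma_i^2>0$. The parameter $\theta_1\in\R^p$ is shared and $\theta_2^{(i)}\in\R^q$ belongs to group $i$, so that $\theta=(\theta_1,\theta_2^{(1)},\ldots,\theta_2^{(M)})$ has $m=p+qM$ components.

A design $\xi=(\xi_1,\ldots,\xi_M,\mu)$ consists of finitely supported probability measures $\xi_i$ on $\mathcal X_i$ and a probability measure $\mu$ that gives the share $\lambda_i$ of the patients to group $i$. Equivalently, it is a probability measure on the pairs $(i,d)$. Writing
\[
h_i(d)=\frac1{\sigma_i}\,\frac{\partial}{\partial\theta}f(d,\theta_1,\theta_2^{(i)})\in\R^m,
\qquad H_i(d)=h_i(d)h_i^T(d),
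\]
its information matrix is
\[
M(\xi,\theta)=\sum_{i=1}^M\lambda_i\int_{\mathcal X_i}H_i(d)\,d\xi_i(d).
\]
We keep $\theta$ fixed and call a design (locally) $D$-optimal if its information matrix is nonsingular and has maximal determinant.

The $i$th \emph{single model} consists of group $i$ alone, with parameter $(\theta_1,\theta_2^{(i)})\in\R^{p+q}$. Its scaled gradient is obtained from $h_i(d)$ by deleting the coordinates of the other groups, all of which are zero.

\section{$D$-optimality in terms of the Loewner ordering}\label{sec3}

For symmetric matrices, $A\le B$ means that $B-A$ is nonnegative definite. The following lemma is the theorem of \citet{kw1960}, with the usual condition $h^TN^{-1}h\le k$ written without the inverse. It applies to the single models and to the joint model alike.

\begin{lemma}\label{lem:kw}
Let $h:\mathcal X\to\R^k$ be a function whose values span $\R^k$, and put $N(\xi)=\int hh^T\,d\xi$ for finitely supported probability measures $\xi$ on $\mathcal X$. Then $\xi^\star$ maximizes $\det N(\xi)$ if and only if
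\begin{equation}\label{eq:kw}
h(x)h^T(x)\le k\,N(\xi^\star)\qquad\text{for all }x\in\mathcal X .
\end{equation}
\end{lemma}

If $\xi^\star$ has equal weights at $k$ points, \eqref{eq:kw} says that one observation at each of these points gives, in total, at least as much information as one observation at any other point.

\section{$D$-optimal designs}\label{sec4}

\subsection{Models with a common location parameter}\label{sec41}

Let $p=1$, so that $m=1+qM$, and let
\begin{equation}\label{eq:loc}
f(d,\theta_1,\theta_2^{(i)})=\theta_1+f_0(d,\theta_2^{(i)}),\qquad
\frac{\partial}{\partial\theta_2^{(i)}}f_0(0,\theta_2^{(i)})=0
\qquad(i=1,\ldots,M).
\end{equation}
The next statement is Theorem 4.3 of \citet{feller2017}. They also assume $f_0(0,\theta_2^{(i)})=0$, which is not needed.

\begin{theorem}\label{thm:main}
In model \eqref{eq:loc}, number the groups so that $\sigma_1^2\le\sigma_i^2$ for all $i$. Suppose that for each $i$ the design $\tilde\xi^{(i)}$ with equal weights at the $q+1$ doses $0,d_1^{(i)},\ldots,d_q^{(i)}$ is locally $D$-optimal for the $i$th single model. Then $\xi^\star=(\xi_1^\star,\ldots,\xi_M^\star,\mu^\star)$ with
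\[
\xi_1^\star=\tilde\xi^{(1)},\qquad
\xi_i^\star=\begin{pmatrix}d_1^{(i)}&\ldots&d_q^{(i)}\\ \tfrac1q&\ldots&\tfrac1q\end{pmatrix}\ (i\ge2),\qquad
\mu^\star=\begin{pmatrix}1&2&\ldots&M\\ \tfrac{q+1}m&\tfrac qm&\ldots&\tfrac qm\end{pmatrix}
\]
is locally $D$-optimal for the joint model in the class of all designs.
\end{theorem}

The proof can be put into words. Any observation in group $i$ is dominated by the $q+1$ observations at $0,d_1^{(i)},\ldots,d_q^{(i)}$. It remains dominated if the placebo observation is moved to group 1 and the observations of the other groups are added.

The hypothesis holds with $q=2$ for the Emax, exponential and linear-in-log curves, whose $D$-optimal designs have equal weights at placebo, one interior dose and the maximal dose [see \citet{dette2010}]. Inserting these doses gives the explicit designs in Corollary 4.4 of \citet{feller2017}.

\subsection{Emax models with common location and scale parameters}\label{sec42}

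Now let $M=2$ and
\begin{equation}\label{eq:emax}
f(d,\theta_1,\theta_2^{(i)})=\vartheta_1+\vartheta_2\,\frac{d}{\theta_2^{(i)}+d},
\qquad\theta_1=(\vartheta_1,\vartheta_2),\quad\vartheta_2\ne0,
\end{equation}
so that $m=4$. We use the abbreviations
\[
r=\frac{\sigma_1^2}{\sigma_2^2},\qquad
t_i=\frac{\theta_2^{(i)}}{d_{\max}^{(i)}},\qquad
d^{(i)}_\star=\frac{\theta_2^{(i)}d^{(i)}_{\max}}{d^{(i)}_{\max}+2\theta_2^{(i)}},
\]
and assume $0<t_1,t_2<1$ throughout. The three designs found by \citet{feller2017} are listed in Table \ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
design & doses in group 1 & doses in group 2\\
\hline
$\xi^a$ & $0,\ d^{(1)}_\star,\ d^{(1)}_{\max}$ & $\theta_2^{(2)}$\\
$\xi^b$ & $d^{(1)}_\star,\ d^{(1)}_{\max}$ & $0,\ \theta_2^{(2)}$\\
$\xi^c$ & $\theta_2^{(1)}$ & $0,\ d^{(2)}_\star,\ d^{(2)}_{\max}$\\
\hline
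\end{tabular}
\caption{\it Designs for model \eqref{eq:emax}. Each listed dose receives a quarter of all patients.}
\label{tab}
\end{table}

\subsubsection{Minimally supported designs}

Let $\Xi_4^2$ be the class of designs for which $\xi_1$ and $\xi_2$ have four support points in total. The best design in this class is given by Theorem 4.6 of \citet{feller2017}, which reads as follows.

\begin{theorem}\label{thm:min}
Let $t_1<t_2$ and $R=\bigl(\frac{1+t_2}{1+t_1}\bigr)^6$. In model \eqref{eq:emax} the maximum of $\det M(\xi,\theta)$ over $\Xi_4^2$ is attained by $\xi^a$ if $r\le1$, by $\xi^b$ if $1<r\le R$, and by $\xi^c$ if $r>R$.
\end{theorem}

\subsubsection{Optimality among all designs}

Define $\alpha(t)=t(1+2t)$ and $\beta(t)=(1+t)^2(1+4t+20t^2)$. The next result requires no ordering of $t_1$ and $t_2$.

\begin{theorem}\label{thm:all}
In model \eqref{eq:emax} the following statements hold.
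\begin{itemize}
\item[(1)] The design $\xi^a$ is locally $D$-optimal if and only if $r\le1$ and
\[
r\,(\alpha(t_1)-t_2)^2+r\,\beta(t_1)\le1+6t_2+t_2^2 .
\]
\item[(2)] The design $\xi^b$ is locally $D$-optimal if and only if $r\ge1$ and
\[
(\alpha(t_1)-t_2)^2+r\,\beta(t_1)\le1+6t_2+t_2^2 .
\]
\item[(3)] The design $\xi^c$ is locally $D$-optimal if and only if $r\ge1$ and
\[
(\alpha(t_2)-t_1)^2+\beta(t_2)\le r\,(1+6t_1+t_1^2).
\]
\end{itemize}
\end{theorem}

This contains Theorem 4.9 of \citet{feller2017}. Indeed, $\alpha^2(t)+\beta(t)=1+6t(1+t)(1+2t)^2$, so the inequality in (1) can be written as
\[
\bigl(6+2r\alpha(t_1)\bigr)t_2+(1-r)t_2^2\ \ge\ 6rt_1(1+t_1)(1+2t_1)^2-(1-r).
\]
Their sufficient condition for $\xi^a$ results from dropping the nonnegative term $(1-r)t_2^2$. The same applies to $\xi^c$ with the groups interchanged. The inequality in (2) expands to $(6+2\alpha(t_1))t_2\ge\alpha^2(t_1)+r\beta(t_1)-1$, which is exactly their condition for $\xi^b$.

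\section{Application to monthly and weekly dosing}\label{sec5}

In the study discussed by \citet{feller2017}, the best guess for the parameters gives $t_1=13.82/1000$ in the monthly group and $t_2=10.46/400$ in the weekly group, and the variances are taken to be equal. Theorem \ref{thm:all} describes what happens for every variance ratio. With thresholds rounded to three decimals, $\xi^a$ is $D$-optimal exactly for $r\le1$, $\xi^b$ exactly for $1\le r\le1.063$, and $\xi^c$ exactly for $r\ge1.087$. By Theorem \ref{thm:min} one of these designs is always best in $\Xi_4^2$. Hence, in the remaining gap, a $D$-optimal design needs at least five support points.

\section{Appendix: proofs}\label{sec6}

\subsection{Proof of the main result}

{\bf Proof of Lemma \ref{lem:kw}:}
The argument is classical and is included for completeness. Since the values of $h$ span $\R^k$, each of the two properties forces $N(\xi^\star)$ to be nonsingular. Neither property changes under an invertible linear transformation of $h$. We may therefore assume $N(\xi^\star)=I$, and \eqref{eq:kw} becomes $\|h(x)\|^2\le k$ for all $x$.

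If this holds, the inequality between the geometric and arithmetic mean of the eigenvalues gives $\det N(\xi)\le(\operatorname{tr}N(\xi)/k)^k\le1$ for every $\xi$. Conversely, let $\xi^\star$ be optimal and let $\delta_x$ be the point mass at $x$. Then
\[
\det N\bigl((1-s)\xi^\star+s\delta_x\bigr)=(1-s)^{k-1}\bigl(1-s+s\|h(x)\|^2\bigr),\qquad 0\le s<1,
\]
is maximal at $s=0$, so its derivative $\|h(x)\|^2-k$ at that point is nonpositive. \hfill$\Box$

\bigskip
{\bf Proof of Theorem \ref{thm:main}:}
Each support point of $\xi^\star$ has overall weight $1/m$, so
\[
m\,M(\xi^\star,\theta)=H_1(0)+\sum_{i=1}^M\sum_{j=1}^qH_i(d_j^{(i)}).
\]
By \eqref{eq:loc} we have $h_i(0)=\sigma_i^{-1}(1,0,\ldots,0)^T$, and therefore $H_i(0)\le H_1(0)$. Hence, for every $i$ and every $d\in\mathcal X_i$,
\begin{equation}\label{eq:chain}
H_i(d)\ \le\ H_i(0)+\sum_{j=1}^qH_i(d_j^{(i)})\ \le\ m\,M(\xi^\star,\theta),
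\end{equation}
where the first inequality is \eqref{eq:kw} for $\tilde\xi^{(i)}$ in the $i$th single model, with zero rows and columns inserted. As $\tilde\xi^{(i)}$ has a nonsingular information matrix, the vectors $h_i(d)$ span the coordinate subspace of $(\theta_1,\theta_2^{(i)})$, and these subspaces together span $\R^m$. Thus Lemma \ref{lem:kw} applies to the joint model, and by \eqref{eq:chain} the design $\xi^\star$ is $D$-optimal. \hfill$\Box$

\subsection{Proofs for the Emax model}

We first pass to a canonical form, in the spirit of \citet{ford1992}. In group $i$ substitute $x=d/(\theta_2^{(i)}+d)$. This variable ranges over $[0,b_i]$, where $b_i=1/(1+t_i)\in(\frac12,1)$, and the doses $0,d_\star^{(i)},\theta_2^{(i)},d^{(i)}_{\max}$ become $0,\frac{b_i}2,\frac12,b_i$. The derivatives of \eqref{eq:emax} with respect to $\vartheta_1$, $\vartheta_2$ and $\theta_2^{(i)}$ are $1$, $x$ and $-\vartheta_2x(1-x)/\theta_2^{(i)}$. An invertible linear transformation of $\R^4$ multiplies the determinants of all information matrices by the same positive constant. We may therefore take $h_1=u/\sigma_1$ and $h_2=v/\sigma_2$, where
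\[
u(x)=\bigl(1-x,\ x,\ x(1-x),\ 0\bigr)^T,\qquad
v(x)=\bigl(1-x,\ x,\ 0,\ x(1-x)\bigr)^T .
\]
These quadratic curves are defined for all real $x$ and satisfy $u(0)=v(0)$ and $u(1)=v(1)$.

\bigskip
{\bf Proof of Theorem \ref{thm:min}:}
Consider a design with points $x_1<\ldots<x_{4-k}$ in group 1, points $y_1<\ldots<y_k$ in group 2 and overall weights $w_1,\ldots,w_4$. Its information matrix has the determinant $w_1w_2w_3w_4\,\sigma_1^{-8}r^k\Delta_k^2$, where $\Delta_k$ is the determinant of the four vectors $u(x_j),v(y_j)$. Equal weights are therefore best.

Put $V(x,y,z)=(y-x)(z-y)(z-x)$. For $0\le x\le y\le z\le b$ we have $0\le V\le(z-x)^3/4\le b^3/4$, and the value $b^3/4$ is attained at $(0,\frac b2,b)$. Laplace expansion along the vectors of group 1 gives
\begin{align*}
|\Delta_1|&=V(x_1,x_2,x_3)\,V(0,y_1,1)\le b_1^3/16,\\
|\Delta_2|&=\bigl|V(0,x_1,x_2)\,V(y_1,y_2,1)-V(x_1,x_2,1)\,V(0,y_1,y_2)\bigr|\le b_1^3/16,\\
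|\Delta_3|&=V(0,x_1,1)\,V(y_1,y_2,y_3)\le b_2^3/16 .
\end{align*}
In the second line both products lie in $[0,b_1^3/16]$, because $b_2<b_1$. The three bounds are attained by $\xi^a$, $\xi^b$ and $\xi^c$, respectively. The determinants of these designs are thus proportional to $1$, $r$ and $r^2/R$, where $R=(b_1/b_2)^6>1$, and the assertion follows. \hfill$\Box$

\bigskip
{\bf Proof of Theorem \ref{thm:all}:}
Part (3) is part (1) with the groups interchanged. We prove (1) and (2) together, putting $\sigma_0=\sigma_1$ for $\xi^a$ and $\sigma_0=\sigma_2$ for $\xi^b$. The scaled gradients at the support points,
\[
u(0)/\sigma_0,\qquad u(\tfrac{b_1}2)/\sigma_1,\qquad u(b_1)/\sigma_1,\qquad v(\tfrac12)/\sigma_2,
\]
form a basis of $\R^4$, in which the information matrix is $\frac14I$. Let $\|\cdot\|$ be the Euclidean norm of the coordinates in this basis. By Lemma \ref{lem:kw} the design is $D$-optimal if and only if $\|h_i\|\le1$ on $[0,b_i]$ for $i=1,2$. At $x=0$ this requires $\sigma_0\le\min(\sigma_1,\sigma_2)$. This is the stated condition on $r$, and we assume it from now on.

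The Lagrange polynomials for the nodes $0,\frac12,1$ are
\[
L_0(z)=(1-z)(1-2z),\qquad L_1(z)=4z(1-z),\qquad L_2(z)=z(2z-1).
\]
Since $u$ is quadratic,
\begin{equation}\label{eq:lag}
u(b_1z)=L_0(z)\,u(0)+L_1(z)\,u(\tfrac{b_1}2)+L_2(z)\,u(b_1)\qquad\text{for all }z\in\R .
\end{equation}
For $0\le z\le1$ it follows that
\[
\|h_1(b_1z)\|^2\le L_0^2(z)+L_1^2(z)+L_2^2(z)=1-6z(1-z)(1-2z)^2\le1
\]
[the bound on the sum of squares is the three-node case of an inequality of \citet{fejer1932}]. So group 1 imposes no further condition.

In group 2 we interpolate $v$ at $0,\frac12,1$ and obtain
\[
v(x)=L_1(x)\,v(\tfrac12)+(2x-1)\bigl\{x\,u(1)-(1-x)\,u(0)\bigr\}.
\]
The vector $u(1)$ is given by \eqref{eq:lag} with $z=1+t_1$, and at this point $L_0=\alpha(t_1)$ and $L_1^2+L_2^2=\beta(t_1)$. Put $\rho=\sigma_0^2/\sigma_2^2\le1$. Using $1-L_1^2(x)=(2x-1)^2\{1+4x(1-x)\}$ we find $\|h_2(x)\|^2=1+(2x-1)^2Q(x)$, where
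\[
Q(x)=\rho\,\bigl\{\alpha(t_1)x-(1-x)\bigr\}^2+r\beta(t_1)x^2-1-4x(1-x).
\]
The quadratic $Q$ is convex, $Q(0)=\rho-1\le0$, and $b_2\ne\frac12$. Consequently $\|h_2\|\le1$ on $[0,b_2]$ if and only if $Q(b_2)\le0$. Finally, $(1-b_2)/b_2=t_2$ gives
\[
Q(b_2)/b_2^2=\rho\,(\alpha(t_1)-t_2)^2+r\beta(t_1)-(1+6t_2+t_2^2).
\]
Since $\rho=r$ for $\xi^a$ and $\rho=1$ for $\xi^b$, this proves (1) and (2). \hfill$\Box$

\end{document}
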